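# Rigidity of Invariant Subspaces: From Nearest Neighbors to Arbitrary Interaction Range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when a local Hamiltonian that preserves one tower of states must preserve the whole embedded space containing it. Matsui proved this rigidity for nonsinglet, nonmaximal $\mathfrak{su}(2)$ towers under uniform, $U(1)$-conserving nearest-neighbor perturbations of chains of even length. We first remove the conditions of $U(1)$ conservation, even length and nonzero spin, and classify the exceptions for every $\mathfrak{su}(N)$. We then prove rigidity at every interaction range $r$: preserving a single regular Bethe eigenstate of the embedded Heisenberg chain with at least $4r-3$ magnons forbids all leakage. On a ring, translational invariance is also unnecessary. The proof shows that a regular Bethe state with at least $2k-1$ magnons has a full-rank reduced density matrix on a block of $k$ sites. Explicit models show that the linear relation between range and magnon number is optimal up to a constant factor.

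## I. Introduction

An interacting spin chain can avoid thermalization on a small part of its Hilbert space. A common mechanism is that local terms of the Hamiltonian annihilate selected states while mixing the others [1]. It underlies many towers of quantum many-body scars [2,3], as well as integrable sectors inside nonintegrable chains [4]. Its reach is limited by locality, since a local term that annihilates the selected states may have to annihilate many more.

Matsui [5] recently exhibited such a limitation in the spin-1 $XXC$ chain. This chain contains an embedded spin-1/2 space $W_{\rm emb}$, which Heisenberg dynamics splits into $\mathfrak{su}(2)$ towers. The symmetric tower can survive a coupling of $W_{\rm emb}$ to its complement. A nonmaximal, nonsinglet tower cannot, provided that the chain has even length and the coupling is translationally invariant, $U(1)$ conserving and nearest-neighbor. That result does not say which assumptions are essential, or whether any rigidity remains at longer range.

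Other recent structure theorems for local parent Hamiltonians concern weakly entangled states, such as the $W$ state [6], ferromagnetic and related towers [7,8], and matrix product states [9]. Nonmaximal towers have also been constructed. Those of Ref. [3] use interactions beyond nearest neighbors. The second tower of the spin-1 $XY$ chain, rederived in Ref. [10], lies outside $W_{\rm emb}$.

In this work, we settle the uniform nearest-neighbor problem on the open chain and extend rigidity to all ranges. The second result concerns the towers selected by the embedded Heisenberg dynamics, namely the Bethe multiplets. For a regular multiplet with $m$ magnons, the shortest range at which leakage is possible grows linearly with $m$. No condition on the energy is needed, and singlets are included.

The main step is to determine the local support of a Bethe state. Cutting such a state gives a sum of products of shorter Bethe states [11]. This bounds the Schmidt rank from above, with equality if the shorter states are independent [12,13]. We prove the required independence from a determinant identity and the Bethe equations.

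Section II relates leakage to local supports. Sections III and IV state the rigidity theorems for nearest neighbors and for arbitrary range. Section V gives matching constructions, and Sec. VI concludes. The longer proofs are in the appendices.

## II. Leakage and local support

Each of the $L$ sites carries a space $A\oplus B$, with $A=\mathbb C^N$, $N\ge2$, and $B\neq0$. We set $W_{\rm emb}=A^{\otimes L}$. In Ref. [5], $A$ is spanned by $|{\uparrow}\rangle=|0\rangle$ and $|{\downarrow}\rangle=|2\rangle$, and $B$ by $|1\rangle$. A *tower* is an irreducible $\mathfrak{su}(N)$ subrepresentation of $W_{\rm emb}$.

A Hamiltonian has *range* $r$ if each of its terms acts on at most $r$ consecutive sites. On the open chain, we call it *uniform* if

$$H=\sum_{\rho=1}^{r}\ \sum_{j=1}^{L-\rho+1}h^{(\rho)}_{j,\dots,j+\rho-1}.\tag{1}$$

For a nonempty set of sites $X$, let $P_X$ project onto $B$ on $X$ and onto $A$ elsewhere. Define the leakage operators

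$$M_X=P_XH\big|_{W_{\rm emb}}.\tag{2}$$

A subspace $W\subset W_{\rm emb}$ satisfies $HW\subset W_{\rm emb}$ exactly when every $M_X$ annihilates $W$. Only terms whose interval contains $X$ contribute to $M_X$. These terms can cancel one another, which does not happen in the setting of Ref. [5].

The *local support* $V_\Lambda$ of $W$ on a set of sites $\Lambda$ is the smallest subspace of $A^{\otimes\Lambda}$ with $W\subset V_\Lambda\otimes A^{\otimes\Lambda^c}$. For a single state, it is the range of the reduced density matrix. An operator on $\Lambda$ annihilates $W$ exactly when it annihilates $V_\Lambda$. If $W$ is a tower, $V_\Lambda$ is $SU(N)$ invariant. We call the support *full* if $V_\Lambda=A^{\otimes\Lambda}$.

**Lemma 1.** *Let $H$ have range $r$, let $L\ge2r-1$, and suppose $HW\subset W_{\rm emb}$. Then $W_{\rm emb}$ is invariant in either of the following cases.*

*(i) The chain is open, $H$ is uniform, and $W$ has full support on the first and on the last $2r-1$ sites.*

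*(ii) The chain is a ring, and $W$ has full support on every $2r-1$ consecutive sites.*

*Proof.* The operator $M_X$ acts within distance $r-1$ of any chosen site of $X$. This proves (ii). In case (i), it gives $M_X=0$ whenever $\min X\le r$ or $\max X\ge L-r+1$. For any other $X$, all intervals of length at most $r$ containing $X$ fit inside the chain. The same holds for the translate $X'$ with $\min X'=r$. Hence $M_X$ is a translate of $M_{X'}=0$. ∎

## III. Nearest-neighbor rigidity without $U(1)$ conservation

At range two, arbitrary towers can be classified.

**Theorem 1.** *Let $W$ be an $\mathfrak{su}(N)$ tower on an open chain with $L\ge3$. A uniform nearest-neighbor Hamiltonian that preserves $W$ but not $W_{\rm emb}$ exists if and only if $W$ is the totally symmetric or the totally antisymmetric representation.*

The proof is in Appendix A. The antisymmetric representation exists only for $L\le N$, so for $N=2$ the maximal-spin tower is the only exception. The no-leakage theorem of Ref. [5] therefore holds without $U(1)$ conservation, for odd lengths, and for singlets.

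## IV. Rigidity of Bethe towers at arbitrary range

From now on $N=2$. The embedded Heisenberg Hamiltonian is

$$H_{XXX}=\sum_je_j,\qquad e_j=(|s\rangle\langle s|)_{j,j+1},\qquad |s\rangle=|{\uparrow\downarrow}\rangle-|{\downarrow\uparrow}\rangle .\tag{3}$$

To treat both geometries together, let $\kappa=1$ for the ring and $\kappa=2$ for the open chain. Write

$$y(u)=u^\kappa,\qquad p=y(u+\tfrac12),\qquad q=y(u-\tfrac12),\qquad f(u,v)=\frac{y(v-1)-y(u)}{y(v)-y(u)}.\tag{4}$$

A subscript, as in $y_a,p_a,q_a$, denotes evaluation at $u_a$. The conventional rapidity is $iu$.

For $U=\{u_1,\dots,u_n\}$, the Bethe vector $|\Phi_\ell(U)\rangle$ on $\ell$ sites has the following amplitude for down spins at $x_1<\dots<x_n$:

$$\Phi_\ell(x|U)=\sum_{v}\prod_{a<b}f(v_a,v_b)\prod_a\phi^\ell_{x_a}(v_a),\tag{5}$$

$$\phi^\ell_x(v)=\begin{cases}(v+\frac12)^{x-1}(v-\frac12)^{\ell-x}&\text{(ring)},\\[2pt] (v+\frac12)^{\ell+x-1}(v-\frac12)^{\ell-x}/(2v)&\text{(open)}.\end{cases}$$

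Here $v$ runs over all orderings of $U$ and, on the open chain, over all sign changes as well. The Bethe equations for $m\le L/2$ magnons are

$$p_a^L\prod_{b\ne a}\big(y(u_a-1)-y_b\big)=q_a^L\prod_{b\ne a}\big(y(u_a+1)-y_b\big).\tag{6}$$

We call a finite solution *regular* if the $y_a$ are distinct, $u_a\ne\pm\frac12$, and, on the open chain, $u_a\neq0$. The roots may be complex. For a regular solution, $|\Phi_L(U)\rangle$ is a highest-weight eigenstate of $H_{XXX}$ with spin $L/2-m$, and on the ring it is also a translation eigenstate [14,15]. We denote its tower by $W_U$.

On the open chain, regular solutions are expected to account for all multiplets [16]. We do not use this expectation.

**Theorem 2.** *Let $U$ be a regular solution with $m$ roots, and let $k\ge2$ satisfy $L-m\ge2k-2$. Let $\Lambda$ be the first or last $k$ sites of the open chain, or any $k$ consecutive sites of the ring. If $m\ge k+n-1$, the local support of $|\Phi_L(U)\rangle$ on $\Lambda$ contains every state with $n$ down spins. In particular, the reduced density matrix on $\Lambda$ has full rank $2^k$ whenever $m\ge2k-1$.*

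The proof occupies Appendices B and C. Full rank requires $m\ge k$, so the last threshold is optimal within a factor of two. Our main result follows.

**Theorem 3.** *Let $H$ have range $r\ge2$ and be either uniform on the open chain or arbitrary on the ring. Let $U$ be a regular solution with $m$ roots. Then $H$ preserves all of $W_{\rm emb}$ under either of the following conditions.*

*(a) $H|\Phi_L(U)\rangle\in W_{\rm emb}$ and $m\ge4r-3$.*

*(b) $HW_U\subset W_{\rm emb}$, $m\ge3(r-1)$, and $L-m\ge4(r-1)$.*

*Proof.* Apply Theorem 2 with $k=2r-1$. In case (a), $L-m\ge m\ge2k-1$, so the support is full. In case (b), the support of $W_U$ contains the sector $n=r-1$, whose magnetization is $1/2$. Every multiplet on $k$ sites meets this sector, so $SU(2)$ invariance makes the support full. Lemma 1 applies in both cases. ∎

Theorem 3 leaves a gap in the reduction hierarchy. Suppose that $L\ge8(r-1)$ and that $H$ breaks $W_{\rm emb}$. Then every regular Bethe tower that survives has $m\le3r-4$, and together these towers span only $O(L^{3r-3})$ dimensions. No regular Bethe state at finite magnon density survives any nonzero leakage of fixed range in a long chain.

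Full support is unchanged by on-site unitaries on $A$. Theorem 3 thus also holds for the gauge-twisted and Néel-transformed versions of these states, in the sense of Ref. [5], without conjugating $H$.

Some hypothesis on the tower is necessary at longer range. For example, $(|s\rangle|{\uparrow\uparrow\uparrow}\rangle)^{\otimes L/5}$ has at most one down spin in any four consecutive sites. Its whole tower is therefore annihilated by every translate of $|1111\rangle\langle s|\langle s|$.

## V. Preserving a Bethe tower at longer range

We now show that a range proportional to $m$ suffices for leakage. Consider the open spin-1 chain, and let $W$ be any tower of $H_{XXX}$ with energy $E$ and spin $L/2-m$, where $1\le m<L/2$. With $e_0=e_L=0$, define

$$R_j=\big(|1\cdots1\rangle\langle s|^{\otimes m}\big)_{j,\dots,j+2m-1}\Big(\sum_{i=j-1}^{j+2m-1}e_i-E\Big),\tag{7}$$

$$H=H_{XXC}+JH_{XXX}+h\sum_jS^z_j+\sum_{j=1}^{L-2m+1}\big(R_j+R_j^\dagger\big).\tag{8}$$

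Here $H_{XXC}$ is the $XXC$ Hamiltonian of Ref. [5], which is a scalar on $W_{\rm emb}$. The Hamiltonian (8) is uniform, conserves magnetization, and has range $2m+1$.

**Theorem 4.** *The Hamiltonian (8) preserves $W$ but not $W_{\rm emb}$. For $m=1$ and $L\ge5$, its largest invariant subspace inside $W_{\rm emb}$ is exactly $W\oplus W_{\max}$, where $W_{\max}$ is the symmetric tower.*

*Proof.* Let $\psi\in W$. Contracting $m$ singlets leaves a vector of spin $L/2-m$ on $L-2m$ sites, which must be totally symmetric. Every $e_i$ disjoint from the contracted block annihilates this vector. The sum in Eq. (7) can therefore be replaced by $H_{XXX}$, and $R_j\psi=0$. Since $R_j^\dagger$ annihilates $W_{\rm emb}$, the tower is invariant.

In $R_1$, the term containing $e_{2m}$ moves the spin at site $2m-1$ to site $2m+1$, whereas all other terms leave site $2m+1$ untouched. Hence $M_{\{1,\dots,2m\}}=R_1|_{W_{\rm emb}}\neq0$. The statement for $m=1$ is proved in Appendix D. ∎

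Let $r_*$ be the smallest range of a uniform Hamiltonian that preserves a given regular tower of the open chain and breaks $W_{\rm emb}$. For $1\le m<L/2$, Theorems 1, 3 and 4 give

$$\frac m4+1<r_*\le2m+1 .\tag{9}$$

The lower bound improves to $m/3+1$ when $L\ge7m/3$. For one magnon, $r_*=3$ exactly. The nearest-neighbor assumption in Theorem 1 thus cannot be relaxed, even if $U(1)$ conservation is restored.

## VI. Conclusion

We have shown that the rigidity of an embedded spin space does not depend on $U(1)$ symmetry and persists beyond nearest neighbors. At range two, it holds for every $\mathfrak{su}(N)$ tower of mixed permutation symmetry. At any range, it holds for all regular Bethe towers above a magnon number proportional to that range, and this scaling is optimal.

The best constant in Eq. (9) remains undetermined. Theorems 2 and 3 do not cover singular solutions, which occur on the ring, or possible solutions with repeated roots. We have also not examined whether the complement of the protected subspace of Eq. (8) thermalizes.

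## Appendix A: Proof of nearest-neighbor rigidity

For $t\in B$, a density $|tt\rangle\langle w|+{\rm h.c.}$ annihilates the symmetric tower if $w\in\wedge^2A$, and the antisymmetric tower if $w\in{\rm Sym}^2A$. This gives the two exceptions. Let $W$ be any other tower, with $HW\subset W_{\rm emb}$.

Each bond support $V_{j,j+1}$ is ${\rm Sym}^2A$, $\wedge^2A$, or full. The braid relation forbids adjacent transpositions from acting on $W$ as $+1$ and $-1$. Consequently some bond is full. Let $j_0$ be the first full bond; all earlier bonds have the same support. The leakage on $X=\{j_0,j_0+1\}$ vanishes, and by uniformity so does all two-site leakage.

For one-site leakage, fix $t\in B$ and let $P_A$ project onto $A$. Define $\omega:A\to\mathbb C$ and $a,b:A\otimes A\to A$ by

$$\omega=\langle t|h^{(1)},\qquad a=(\langle t|\otimes P_A)h^{(2)}+\omega\otimes1,\qquad b=(P_A\otimes\langle t|)h^{(2)}.$$

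The conditions $M_{\{j\}}W=0$ read

$$aV_{1,2}=0,\qquad(b\otimes1+1\otimes a)V_{j-1,j,j+1}=0,\qquad(b+1\otimes\omega)V_{L-1,L}=0,\tag{A1}$$

with $2\le j\le L-1$. We first show that $a=0$. This is immediate if $j_0=1$. Otherwise let $V=V_{j_0-1,j_0,j_0+1}$, and let $v,w\in A$ be linearly independent.

*Symmetric earlier bonds.* Here $a$ annihilates ${\rm Sym}^2A$. The space ${\rm Sym}^2A\otimes A$ is the sum of ${\rm Sym}^3A$ and one inequivalent irreducible component. Since bond $j_0$ is full, $V$ contains the latter, and hence the vector $2vvw-vwv-wvv$. Equation (A1) gives

$$2b(vv)\otimes w-b(vw+wv)\otimes v+3v\otimes a(vw)=0.\tag{A2}$$

Reducing the first factor modulo $v$ shows that $b(vw+wv)\in\mathbb Cv$. Exchanging $v$ and $w$ then forces $b(vw+wv)=0$. These vectors span ${\rm Sym}^2A$, so $b(vv)=0$ too. Equation (A2) now yields $a=0$.

*Antisymmetric earlier bonds.* Here $a$ annihilates $\wedge^2A$, and by the same reasoning $V$ contains $vwv-wvv$. Thus

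$$b(vw-wv)\otimes v+v\otimes a(wv)-w\otimes a(vv)=0.$$

Reducing the second factor modulo $v$ gives $a(wv)\in\mathbb Cv$, and likewise $a(vw)\in\mathbb Cw$. Since $a(vw)=a(wv)$, we again have $a=0$.

Now Eq. (A1) says that $b$ annihilates $V_{j,j+1}$ for $j\le L-2$. All one-site supports are full. If $j_0\le L-2$, then $b=0$, and the last condition gives $\omega=0$. If $j_0=L-1$, the last condition gives $b=-1\otimes\omega$, and $bV_{1,2}=0$ again gives $\omega=0$. All leakage therefore vanishes. ∎

## Appendix B: A determinant of Bethe vectors

The rapidities in this appendix are free variables. Polynomial descriptions of Bethe wave functions by vanishing conditions, and recursions like those below, are standard tools [17–19]. We prove the form we need.

### 1. Wave functions as polynomials

Let $\mathcal F_{\ell,n}$ be the space of symmetric polynomials $G$ in $y_1,\dots,y_n$, of degree at most $\ell-1$ in each variable, such that for $n\ge2$

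$$t^{\kappa\ell}\ \text{ divides }\ G\big|_{u_1=t+1/2,\ u_2=t-1/2}.\tag{B1}$$

For $\kappa=2$ this restriction is even in $t$, so it suffices to check divisibility by $t^{2\ell-1}$.

**Lemma 2.** *The functions $\Phi_\ell(x|\cdot)$ form a basis of $\mathcal F_{\ell,n}$.*

*Proof.* The possible poles of Eq. (5) are simple and lie on hyperplanes fixed by reflections under which the sum is invariant. They therefore cancel. The behavior as $u_a\to\infty$ gives the degree bound.

To check Eq. (B1), consider a term in which the two special rapidities occupy sites $x<x'$. The factor $f$ between them vanishes unless the one at $x'$ is $t-\frac12$ or, on the open chain, $-t-\frac12$. On the ring, the term then has order at least $(\ell-x)+(x'-1)\ge\ell$ in $t$. On the open chain, $f$ has a simple pole at $t=0$, and the order is at least $(\ell-x)+(\ell+x'-1)-1\ge2\ell-1$.

Put $\pi_\pm(U)=\prod_{u\in U}\big(y(u)-y(\pm\frac12)\big)$. Equation (5) gives

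$$\Phi_\ell(x|U)=\pi_+(U)\,\Phi_{\ell-1}(x|U)\qquad(x_n<\ell),\tag{B2}$$

$$\Phi_\ell(x',\ell\,|\,U',\tfrac12)=\pi_-(U')\,\Phi_{\ell-1}(x'|U').\tag{B3}$$

In Eq. (B3), only terms with $+\frac12$ at site $\ell$ survive. We now induct on $\ell$, the cases $\ell=0$ and $n=0$ being trivial.

In a linear relation, setting $u_n=\frac12$ shows that the coefficients with $x_n=\ell$ vanish. Equation (B2) disposes of the others.

For spanning, let $G\in\mathcal F_{\ell,n}$. By Eq. (B1) at $t=0$, the polynomial $G(U',\frac12)$ is divisible by $\pi_-(U')$. Both $\pi_\pm$ have order exactly $\kappa$ under the substitution in Eq. (B1), so the quotient lies in $\mathcal F_{\ell-1,n-1}$. Using Eq. (B3), subtract wave functions so that $G(U',\frac12)=0$. The remainder lies in $\pi_+\mathcal F_{\ell-1,n}$, and Eq. (B2) completes the induction. ∎

### 2. The domain-wall polynomial

For $1\le s\le\ell$, define

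$$\chi^\ell_s(u)=(pq)^{\ell-s}\,\frac{p^s-q^s}{p-q}.\tag{B4}$$

This is a polynomial in $y$ of degree exactly $2\ell-s-1$, so the $\chi_s^\ell$ are linearly independent. With $\Delta=\prod_{a<b}(y_a-y_b)$, set

$$Z_\ell(u_1,\dots,u_\ell)=\Delta^{-1}\det\big[\chi^\ell_s(u_a)\big].\tag{B5}$$

This is the homogeneous form of the determinants of Izergin [20] and Tsuchiya [21].

At $u=t\pm\frac12$, the vector $(\chi^\ell_s)_s$ is proportional to $(y(t)^{\ell-s})_s$ modulo $t^{\kappa\ell}$. Division by $\Delta$ costs one power of $t$ if $\kappa=2$ and none if $\kappa=1$. Hence $Z_\ell$ is a nonzero element of the one-dimensional space $\mathcal F_{\ell,\ell}$. This space is invariant under negating all rapidities, so Eq. (B3) implies

$$Z_\ell(U',\pm\tfrac12)=c_\pm\,\pi_\mp(U')\,Z_{\ell-1}(U'),\qquad c_\pm\ne0.\tag{B6}$$

Fixing $\ell-n$ arguments of $Z_\ell$ leaves an element of $\mathcal F_{\ell,n}$.

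**Lemma 3.** *For a generic set $Y$ of at most $\ell$ rapidities, the polynomials $Z_\ell(Y',\cdot)$, with $Y'\subset Y$ of a fixed size, are linearly independent.*

*Proof.* Independence is a Zariski-open condition, so one example suffices. We induct on $|Y|$, starting from the empty set. Take $Y=Y_0\cup\{\frac12\}$ with $Y_0$ generic. If no free variable remains, Eq. (B6) gives a single nonzero number.

Otherwise, in a linear relation set one free variable to $-\frac12$. By Eq. (B6), the terms with $\frac12\in Y'$ vanish. The others become nonzero multiples of $\pi_+(\cdot)Z_{\ell-1}(Y',\cdot)$, so their coefficients vanish by induction. The remaining terms of the original relation are nonzero multiples of $\pi_-(\cdot)Z_{\ell-1}(Y'\setminus\{\frac12\},\cdot)$, and induction applies again. ∎

### 3. Factorization

For $|U|=\ell$, let $D_{\ell,n}(U)=\det[\Phi_\ell(x|J)]$. Rows are labeled by the configurations $x$ of $n$ down spins, and columns by the $n$-element subsets $J\subset U$.

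**Lemma 4.** *For $\ell\ge2$ there is a constant $c\neq0$ such that*

$$D_{\ell,n}=c\,\Delta^{\alpha}Z_\ell^{\beta},\qquad\alpha=\binom{\ell-2}{n-1},\quad\beta=\binom{\ell-2}{n-2}.\tag{B7}$$

*Proof.* The cases $n=0,1,\ell$ follow from Lemma 2, so assume $2\le n<\ell$. By Lemma 2, a relation among the vectors $|\Phi_\ell(J)\rangle$ gives the same relation among the $Z_\ell(J,\cdot)$. Lemma 3 therefore shows that $D_{\ell,n}\not\equiv0$. Its degree in $y_1$ is at most

$$(\ell-1)\binom{\ell-1}{n-1}=(\ell-1)(\alpha+\beta).\tag{B8}$$

We locate all its zeros with the general position theorem [22]. This states that a general hyperplane meets an irreducible nondegenerate curve of degree $d$ in $\mathbb P^{e}$, $e\ge2$, in $d$ points, any $e$ of which are linearly independent.

Consider the map $y\mapsto[\chi_1^\ell:\dots:\chi_\ell^\ell]$. It has no base point, because $p$ and $q$ never vanish together, so neither do $\chi^\ell_1$ and $\chi^\ell_\ell$. A finite preimage of $[1:0:\dots:0]$ would require $pq\ne0$ and $p+q=p^2+pq+q^2=0$, which is impossible. The only preimage is $y=\infty$, where $\chi^\ell_2/\chi^\ell_1$ has a simple zero. The map is thus birational onto a nondegenerate curve of degree $2\ell-2$.

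A general combination $\varphi$ of the $\chi^\ell_s$ consequently has $2\ell-2$ simple zeros, and evaluations at any $\ell-1$ of them are independent. Under a variation of $\varphi$, a zero moves by $-\delta\varphi(y)/\varphi'(y)$. Any $\ell-1$ zeros can therefore be varied freely. In particular, for general $\varphi$, every set of $\ell-2$ zeros satisfies Lemma 3.

Choose $\ell-1$ of the zeros as $y_2,\dots,y_\ell$, and call the others $Y$. As a polynomial in $y_1$, $\Delta Z_\ell$ is a nonzero multiple of $\varphi$, so the zeros of $Z_\ell$ are exactly $Y$. There are two kinds of degeneracy.

1. At $y_1=y_j$ with $j\ge2$, there are $\alpha$ disjoint pairs of equal columns. The corank is at least $\alpha$.
2. At $y_1=\eta\in Y$, take any $Y'\subset Y\setminus\{\eta\}$ of size $\ell-n$. Then $Z_\ell(Y',J)=0$ for every column $J$, because $\varphi$ vanishes at these $\ell$ distinct points. Lemmas 2 and 3 turn these polynomials into $\beta$ independent relations among the rows. The corank is at least $\beta$.

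A determinant vanishes to order at least its corank, so these zeros exhaust the bound (B8). Thus $D_{\ell,n}/(\Delta^\alpha Z_\ell^\beta)$ is independent of $y_1$ for an open set of $y_2,\dots,y_\ell$, and hence identically. It is symmetric up to sign, and is therefore constant. ∎

## Appendix C: Local support of regular Bethe states

Let $U$ be a regular solution. On the open chain, count $-u_a$ as a root along with $u_a$. Since $p_aq_a\ne0$, Eq. (6) shows that for any root $v$, the number $v-1$ is a root exactly when $v+1$ is. Two roots differing by one would then generate infinitely many. Hence

$$y(u_a\pm1)\ne y_b\quad\text{for all }a,b.\tag{C1}$$

### 1. Cutting the chain

For $L=\ell+k$, we claim that

$$|\Phi_L(U)\rangle=\sum_{I\subset U}c_I\,|\Phi_\ell(U\setminus I)\rangle\otimes|\Phi_k(I)\rangle,\qquad c_I\neq0.\tag{C2}$$

On the open chain, the second factor is read from the right end. A vector with more magnons than sites is zero.

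Group the terms of Eq. (5) by the set $I$ of roots on the last $k$ sites. The other roots produce $\pi_+(U\setminus I)^k\,\Phi_\ell(\cdot|U\setminus I)$. On the ring, the rest is $\Phi_k(\cdot|I)$ times $\prod_{v\in I}\big[(v+\frac12)^\ell\prod_{u\notin I}f(u,v)\big]$. This factor is nonzero by Eq. (C1), and we recover the known formula [11].

On the open chain, use

$$\phi^L_{L+1-x}(v)=(v+\tfrac12)^{2L}(v^2-\tfrac14)^{-k}\,\phi^k_x(-v).$$

By Eqs. (6) and (C1), $\mathcal N(v)=(v+\frac12)^{2L}\prod_{u\in U,\,u\ne\pm v}f(u,v)$ takes the same nonzero value at $v=\pm u_a$. For a signed ordering $v_1,\dots,v_n$ of $I$,

$$\prod_{a<b}f(v_a,v_b)\prod_a\Big[(v_a+\tfrac12)^{2L}\prod_{u\in U\setminus I}f(u,v_a)\Big]=\frac{\prod_a\mathcal N(v_a)}{\prod_{a<b}f(v_b,v_a)}.$$

Moreover,

$$f(u,v)f(-u,-v)=\frac{(u^2-v^2)^2-2(u^2+v^2)+1}{(u^2-v^2)^2}$$

is independent of order and signs, and is nonzero for distinct elements of $U$. Up to a nonzero factor depending only on $I$, we may therefore replace $1/f(v_b,v_a)$ by $f(-v_b,-v_a)$. The result is the term of the reflected $\Phi_k$ belonging to the sequence $(-v_n,\dots,-v_1)$. This proves Eq. (C2).

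Taking $\ell=0$ also shows that the open-chain state is a reflection eigenstate.

### 2. Independence on the long side

**Lemma 5.** *If $k\ge2$ and $L-m\ge2k-2$, the vectors $|\Phi_\ell(J)\rangle$, $J\subset U$, are linearly independent for $\ell=L-k$.*

*Proof.* Use the identity

$$(y(t)-p_b)(y(t)-q_b)=\big(y(t+\tfrac12)-y_b\big)\big(y(t-\tfrac12)-y_b\big)$$

at $t=u_a\pm\frac12$. With regularity and Eq. (C1), it shows that the $2m$ nonzero numbers $p_a,q_a$ are distinct. It also turns Eq. (6) into the statement that

$$\Gamma_0(z)=\frac{z^L}{\prod_a(z-p_a)(z-q_a)}$$

has opposite residues at $p_a$ and $q_a$ for every $a$. This form of the Bethe equations is familiar from Refs. [16,23].

Suppose that $\sum_ac_a\chi^\ell_s(u_a)=0$ for $s=1,\dots,\ell$, with the $c_a$ not all zero. Define the nonzero function

$$\Gamma(z)=\sum_a\frac{c_a(p_aq_a)^\ell}{(z-p_a)(z-q_a)}.$$

For $s\le\ell$, its Taylor coefficient of $z^{s-1}$ is $\sum_ac_a\chi^\ell_s(u_a)$. Thus $\Gamma=O(z^\ell)$ at zero, while $\Gamma=O(z^{-2})$ at infinity. The ratio $g=\Gamma/\Gamma_0$ has no pole away from zero, and so

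$$g(z)=\sum_{s=L-2m+2}^{k}g_sz^{-s}\neq0.$$

If the range of summation is empty, this is already a contradiction. Otherwise, note that $\Gamma$ also has opposite residues at $p_a$ and $q_a$. Hence $g(p_a)=g(q_a)$, which means that $\sum_sg_s\chi^k_s$ vanishes at every $y_a$. This nonzero polynomial has degree at most $2k-3-L+2m$, yet it has $m$ distinct zeros. It follows that $L-m\le2k-3$, contrary to the hypothesis.

The $m$ vectors $(\chi^\ell_s(u_a))_s$ are therefore independent. Since the polynomials $\chi^\ell_s$ are independent, we can add $\ell-m$ rapidities to complete these vectors to a basis of $\mathbb C^\ell$. For the enlarged set, $\Delta Z_\ell\ne0$. Lemma 4 gives $D_{\ell,n}\ne0$ for every $n$, which proves the claim. The case $\ell=1$ is trivial. ∎

### 3. Proof of Theorem 2

By Eq. (C2) and Lemma 5, the local support on the last $k$ sites is exactly the span of the vectors $|\Phi_k(I)\rangle$, $I\subset U$.

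Let $\langle w|$ be a nonzero functional on the sector with $n$ down spins. By Lemma 2, $G=\langle w|\Phi_k(\cdot)\rangle$ is a nonzero polynomial of degree at most $k-1$ in each of its $n$ variables. Substitute distinct Bethe roots one at a time. At each step, at most $k-1$ values make the remaining polynomial vanish identically, while at least $m-n+1\ge k$ values are still available. Hence $G(I)\ne0$ for some $I$, and the support contains the whole sector.

Reflection on the open chain and translation on the ring give the other blocks $\Lambda$. ∎

## Appendix D: The one-magnon construction

The one-magnon towers of the open chain have energies $E=2-2\cos\theta$, with $\theta=\pi\nu/L$ and $1\le\nu\le L-1$. Let $\partial_j$ contract sites $j,j+1$ with $\langle s|$ and relabel the remaining sites in order. Then

$$\partial_je_j=2\partial_j,\qquad\partial_je_{j\pm1}=-\partial_{j\pm1},\qquad\partial_i\partial_j=\partial_{j-2}\partial_i\quad(i\le j-2).$$

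Suppose that $\psi\in W_{\rm emb}$ does not leak. Different $R_j$ have orthogonal images, so $R_j\psi=0$ for all $j$. With $\partial_0=\partial_L=0$, this reads

$$\partial_{j+1}\psi+\partial_{j-1}\psi=2\cos\theta\;\partial_j\psi .$$

Thus $\partial_j\psi=\gamma_j\xi$, where $\xi=\partial_1\psi$ and $\gamma_j=\sin(j\theta)/\sin\theta$. The exchange relation gives

$$\gamma_j\,\partial_i\xi=\gamma_i\,\partial_{j-2}\xi\qquad(1\le i\le j-2\le L-3).\tag{D1}$$

Taking $i=1$ and relabeling, we find $\partial_i\xi=\gamma_{i+2}\,\partial_1\xi$ for all $i\le L-3$.

Suppose that $\partial_1\xi\neq0$. Since $\gamma_{L-1}=\pm1$, Eq. (D1) with $j=L-1$ forces $\gamma_{i+2}=\gamma_i$. For $L\ge5$ this gives $\gamma_3=1$ and $\gamma_4=\gamma_2$. But then $\gamma_4=\gamma_2\gamma_3-\gamma_2=0$, so $\gamma_2=0$ and $\gamma_3=\gamma_2^2-1=-1$, a contradiction.

Every $\partial_i\xi$ therefore vanishes, and $\xi$ lies in the symmetric subspace of $L-2$ spins, which has dimension $L-1$. On nonleaking states, the kernel of $\psi\mapsto\xi$ is $W_{\max}$, of dimension $L+1$. The nonleaking states thus span at most $2L$ dimensions. The invariant subspace $W\oplus W_{\max}$ has exactly this dimension. ∎
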